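\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}_+^1}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Nearly minimax PAC-Bayesian bounds for vectors, matrices,\\
and risk minimization in every convex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, up to logarithmic factors, the minimax excess risk when the
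sample distribution is only known to lie in a compact convex set, such as a set
defined by moment bounds. It is given by a local PAC-Bayesian complexity that
involves a single observation. For the mean of a random vector or matrix, we
show that Fano's packing lower bound is always sharp, up to a power of a
logarithm for Hilbert norms and up to a subpolynomial factor for every other
norm. This extends the theorem of Donoho and Liu from real to vector valued
functionals. Exponential deviations are covered, and an example shows that a
logarithmic factor cannot be avoided.
\end{abstract}

\section{Introduction}

This paper asks how accurately one can learn when the sample distribution is
only known to belong to a convex set, and whether PAC-Bayesian methods reach
that accuracy. The question grows out of Catoni and Giulini \cite{CG}, who
estimate the mean of a vector or of a matrix, the Gram matrix, and least squares
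coefficients from bounds on a few moments. A list of bounds on uncentered
moments defines a convex set of distributions. In \cite{CG}, each list and each
norm receives its own construction and its own complexity term, and there is no
general way to tell whether this term is the right one. Related work has also
proceeded case by case. The Euclidean norm is treated in \cite{LM1} and general
norms in \cite{LM2,DL}. The Gaussian width bound of \cite{BM} requires
approximate knowledge of the covariance, and $\ell_p$ norms are studied in
\cite{ACHLZ}.

A general answer exists when the target is one real linear functional. Donoho
and Liu \cite{DoLi} showed that in a convex model the best two-point lower bound
gives the minimax rate. Sharper forms are in \cite{JN09,PW}, and moment classes
are considered in \cite{vPZ}. For vectors two points are not enough, and one
turns to Fano's inequality. It is known to be sharp when the loss is comparable
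to the statistical distance between distributions \cite{LeCam,Birge,YB}, as is
the Euclidean norm under isotropic noise \cite{Neykov,PPN}. Other norms are
handled in \cite{JN18} for special shapes of the parameter set. For an arbitrary
loss in an arbitrary convex model, the closest result we know is that of Chen,
Foster, Han, Qian, Rakhlin and Xu \cite{Chen}. It holds in the wider setting of
interactive decision making. However, its upper bound on the sample size has the
entropy of the parameter set as a factor, so that it matches the lower bound
only up to a polynomial.

For independent observations, we obtain bounds whose gap involves only the
logarithm of this entropy. We define a complexity $\Delta(n)$, which is small
when, around each reference distribution $Q$, some prior gives mass
$\exp[-n\K(P,Q)]$ to the near minimizers of the risk of each $P$ in the model.
In every convex model, the minimax excess risk $\Rm(N)$ based on $N$
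observations satisfies
\[
\Delta(N) \le \Rm(N) \le 2\ell \, \Delta\bigl(N/(4\ell)\bigr) + O(\ell/N^2),
\qquad \ell = \log(eN^2H),
\]
where $H$ is a metric entropy of the parameter set $\Theta$. Thus $\ell$ is of
order $\log(Nd)$ for Lipschitz risks in dimension $d$, and of order
$\log N + \log\log|\Theta|$ when $\Theta$ is finite. The risk need not be
convex in the parameter, and the same statement holds for exponential moments.

For the estimation of a mean we obtain a geometric formula. Let $\omega(N)$ be
the largest separation between the means of $M \ge 2$ distributions of the
model that lie within Kullback divergence $\log(M)/N$ of a common distribution.
This is the textbook Fano bound. We prove that the minimax expected error lies
between $\omega(N)/72$ and $140\,\ell^{3/2}\omega(N)$ for Hilbert norms. It is
at most $800\exp(2\sqrt{\ell}\,)\,\omega(N)$ for every norm, and a variant of
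$\omega$ gives the optimal confidence radius within the same factor. In
particular, Fano's inequality determines the minimax exponent whenever the
entropy is polynomial in $N$.

The lower bounds are standard (see \cite{Zhang} for a PAC-Bayesian form), and
our contribution is the upper bound. Its proof borrows three ideas. Localized
priors come from \cite{Cat07}. Measuring the information gained about a
compressed version of the optimal decision comes from \cite{RVR}. Turning such
a Bayesian argument into a worst-case update by a minimax theorem comes from
\cite{LG,FRSS}. What we add is a recursion. By convexity, either the next
observation is informative about the current compressed decision, or the
definition of $\Delta$ compresses this decision further. In both cases its
information content shrinks by a constant fraction every $n$ observations.

These results have limits. They are not dimension-free in the strict sense of
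\cite{CG}, since $\ell$ contains the logarithm of the dimension. The estimators
depend on the model and are not claimed to be efficiently computable. The excess
risk is measured against the set in which the estimator takes its values. Some
logarithmic loss is necessary, but we do not know the best power of $\ell$, nor
whether $\exp(2\sqrt{\ell}\,)$ can be replaced by such a power.

Section \ref{sec:2} sets up the framework. Section \ref{sec:3} deals with risk
minimization and Section \ref{sec:4} with the mean of a vector or a matrix.
Section \ref{sec:5} computes the complexity under second moment bounds and shows
that a logarithm is needed. Section \ref{sec:6} returns to least squares
regression.

\section{Convex models and a duality lemma}\label{sec:2}

We write $\M(\cdot)$ for the set of probability measures with its weak topology,
$\rho(f)$ for $\int f \, \ud\rho$, $\K$ for the Kullback divergence and
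$I(\cdot\,;\cdot)$ for the mutual information. We use freely the chain rule,
joint convexity and the data processing inequality.

Let $\X$ be a Polish space. A \emph{convex model} is a compact convex metrizable
subset $\Sc$ of a locally convex space, together with a continuous affine map
$s \mapsto P_s \in \M(\X)$. The main example is a tight set of distributions
defined by constraints $P(f_j) \le c_j$, with $f_j \ge 0$ lower semicontinuous.
Each $\pi \in \M(\Sc)$ has a barycenter $\bar s \in \Sc$, such that
$f(\bar s) = \pi(f)$ for every continuous affine function $f$ \cite{Phelps}. In
particular $P_{\bar s} = \int P_s \, \ud\pi(s)$.

Let $\Theta$ be a compact metric space and $(s,\theta) \mapsto r_s(\theta) \in
[0,B]$ a continuous loss of one of the following two kinds.
\begin{itemize}
\item An \emph{excess risk} is $r_s(\theta) = R_s(\theta) - \min_\Theta R_s$,
where $R$ is continuous and is affine in $s$. We then put $c = 1$.
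\item A \emph{distance} is $r_s(\theta) = \|m_s - \theta\|$, where $m$ is a
continuous affine map from $\Sc$ to a Banach space and $\Theta = m(\Sc)$. We
then put $c = 2$.
\end{itemize}
In both cases $\min_\Theta r_s = 0$. Moreover, for any $\pi \in \M(\Sc)$ with
barycenter $\bar s$ and any $u, \theta \in \Theta$,
\begin{equation}\label{eq:bary}
\int r_s(\theta) \, \ud\pi(s) \le r_{\bar s}(\theta) + c \int r_s(u) \, \ud\pi(s).
\end{equation}
For an excess risk, this is because $\int [r_s(\theta) - r_s(u)] \, \ud\pi =
r_{\bar s}(\theta) - r_{\bar s}(u)$. For a distance, it is because
$\|m_s - \theta\| \le \|m_s - u\| + \|u - m_{\bar s}\| + \|m_{\bar s} - \theta\|$
and $\|u - m_{\bar s}\| \le \int \|u - m_s\| \, \ud\pi$.

For a prior $\mu \in \M(\Theta)$ and $\beta > 0$, define the free energy
\begin{equation}\label{eq:free}
\Phi_\beta(s,\mu) = -\frac{1}{\beta} \log \mu\bigl(e^{-\beta r_s}\bigr)
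= \min_{\rho \in \M(\Theta)} \Bigl\{ \rho(r_s) + \frac{\K(\rho,\mu)}{\beta} \Bigr\}.
\end{equation}
The second equality is the classical variational formula, valid for any bounded
measurable function in place of $r_s$. The minimum is reached at the Gibbs
measure $\rho \propto e^{-\beta r_s}\mu$. The function $\Phi_\beta$ is continuous
and is convex in $\mu$. By Hoeffding's lemma,
\begin{equation}\label{eq:hoeff}
\mu(r_s) \le \Phi_\beta(s,\mu) + \beta B^2/8.
\end{equation}

Let $\E_s$ denote the expectation when $X_{1:N} = (X_1,\dots,X_N)$ has law
$P_s^{\otimes N}$. Put $\E_s^\gamma(f) = \gamma^{-1}\log \E_s(e^{\gamma f})$ for
$\gamma > 0$, and $\E_s^0 = \E_s$. \emph{When $\gamma = 0$, a ratio
$\kappa/\gamma$ means $0$ if $\kappa = 0$ and $+\infty$ otherwise.} An estimator
is a measurable kernel $\wh\rho : \X^N \to \M(\Theta)$, and the minimax risk is
\[
\Rm_\gamma(N) = \inf_{\wh\rho} \, \sup_{s \in \Sc} \, \E_s^\gamma\bigl[\wh\rho(r_s)\bigr].
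\]
If $\gamma > 0$ and $\E_s^\gamma[\wh\rho(r_s)] \le \epsilon$, then
$\wh\rho(r_s) \le \epsilon + \log(\delta^{-1})/\gamma$ with probability at least
$1 - \delta$. When $\Theta$ and $r_s$ are convex, the mean of $\wh\rho$ is a
point estimator that does at least as well.

For $\pi \in \M(\Sc)$, let $\mathbb{P}_\pi(\ud s, \ud x) = \pi(\ud s)
P_s^{\otimes N}(\ud x)$. For any law $\mathbb{Q}$ of $(s, X_{1:N})$, let
$\kappa(\mathbb{Q}) = \K(\mathbb{Q}, \mathbb{P}_\pi)$, where $\pi$ is the first
marginal of $\mathbb{Q}$.

\begin{lemma}\label{lem:dual}
Let $\Theta'$ be finite, and let $g : \Sc \times \M(\Theta') \to \R$ be
continuous and convex in its second argument. Let $\nu$ range over the
measurable kernels $\X^N \to \M(\Theta')$. Assume that
\[
\inf_\nu \mathbb{Q}\bigl[ g\bigl(s, \nu(X_{1:N})\bigr) \bigr] \le a + \kappa(\mathbb{Q})/\gamma
\]
for every law $\mathbb{Q}$. Then
$\inf_\nu \sup_s \E_s^\gamma\bigl[g\bigl(s,\nu(X_{1:N})\bigr)\bigr] \le a$.
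\end{lemma}

\begin{proof}
Put $\varphi = e^{\gamma g}$ if $\gamma > 0$ and $\varphi = g$ if $\gamma = 0$,
and let $F(\pi,\nu) = \mathbb{P}_\pi[\varphi(s,\nu)]$. This function is convex in
$\nu$. When $\nu$ is continuous, it is affine and continuous in $\pi$, which
ranges over a compact convex set. Under these conditions the minimax theorem of
\cite{Fan} gives
\[
\inf_{\nu \text{ continuous}} \, \sup_\pi F(\pi,\nu) = \sup_\pi v(\pi), \qquad
\text{where } v(\pi) = \inf_{\nu \text{ continuous}} F(\pi,\nu).
\]
Fix $\pi$. In the $L^2$ space of the law of $X_{1:N}$, the measurable kernels
form a bounded closed convex set, in which the continuous kernels are dense, and
$F(\pi,\cdot)$ is convex and continuous. Hence $v(\pi)$ is the minimum of
$F(\pi,\cdot)$ over measurable kernels, and it is reached at some $\nu_*$. If
$\gamma = 0$, the assumption applied to $\mathbb{P}_\pi$ gives $v(\pi) \le a$.

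If $\gamma > 0$, let $\mathbb{Q} = v(\pi)^{-1} e^{\gamma g(s,\nu_*)}
\mathbb{P}_\pi$. For any $\nu$ and $t \in [0,1]$, convexity gives
\[
v(\pi) \le F\bigl(\pi, (1-t)\nu_* + t\nu\bigr) \le
\mathbb{P}_\pi \exp\bigl[ \gamma(1-t) g(s,\nu_*) + \gamma t \, g(s,\nu) \bigr],
\]
with equality at $t = 0$. Differentiating at $t = 0$ shows that $\nu_*$ also
minimizes $\mathbb{Q}[g(s,\nu)]$. By the chain rule,
$\kappa(\mathbb{Q}) \le \K(\mathbb{Q},\mathbb{P}_\pi) =
\gamma \, \mathbb{Q}[g(s,\nu_*)] - \log v(\pi)$. The assumption then yields
$\log v(\pi) \le \gamma a$.
\end{proof}

\section{Risk minimization in a convex model}\label{sec:3}

\subsection{A local complexity}

For real numbers $n > 0$ and $\gamma \ge 0$, define
\begin{equation}\label{eq:Delta}
\Delta_\gamma(n) = \sup_{\beta > 0} \, \sup_{Q} \, \inf_{\mu} \, \sup_{s, P'}
\Bigl\{ \Phi_\beta(s,\mu) - \frac{n \K(P',Q)}{\beta} - \frac{n \K(P',P_s)}{\gamma} \Bigr\},
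\end{equation}
where $Q, P' \in \M(\X)$, $\mu \in \M(\Theta)$ and $s \in \Sc$. This quantity
lies in $[0,B]$, is nonincreasing in $n$ and is nondecreasing in $\gamma$. When
$\gamma = 0$ only $P' = P_s$ matters. Then $\Delta_0(n) < \epsilon$ implies that
for each $\beta$ and $Q$ some prior $\mu$ satisfies
\[
\mu\bigl(e^{-\beta(r_s - \epsilon)}\bigr) \ge e^{-n\K(P_s,Q)}, \qquad s \in \Sc.
\]
This is a local entropy condition: at all scales $k$ at once, about $e^k$
parameters suffice to serve the Kullback ball of radius $k/n$ around $Q$.

\begin{prop}\label{prop:lower}
For any integer $N \ge 1$ and any $\gamma \ge 0$,
$\Delta_\gamma(N) \le \Rm_\gamma(N)$.
\end{prop}

\begin{rmk}
The proof does not use convexity, and the bound contains Fano's inequality.
Suppose that $N\K(P_{s_i},Q) \le k$ for $1 \le i \le M$, and that no $\theta$
has loss less than $\epsilon$ for two of these states. Any prior gives mass at
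most $1/M$ to one of the sets $\{r_{s_i} < \epsilon\}$. Taking
$\beta = \log(M)/\epsilon$ gives
$\Delta_0(N) \ge \epsilon\,[1 - (k + \log 2)/\log M]$.
\end{rmk}

\begin{proof}
Given $\wh\rho$, $\beta$ and $Q$, let $\mu$ be the average of $\wh\rho$ under
$Q^{\otimes N}$. Jensen's inequality and two applications of the variational
formula give, for any $s$ and $P'$,
\begin{align*}
\Phi_\beta(s,\mu) &\le -\frac{1}{\beta}\log Q^{\otimes N}\bigl[e^{-\beta\wh\rho(r_s)}\bigr]
\le P'^{\,\otimes N}\bigl[\wh\rho(r_s)\bigr] + \frac{N\K(P',Q)}{\beta} \\
&\le \E_s^\gamma\bigl[\wh\rho(r_s)\bigr] + \frac{N\K(P',P_s)}{\gamma}
+ \frac{N\K(P',Q)}{\beta}. \qedhere
\end{align*}
\end{proof}

\subsection{Updating a prior with one observation}

Fix $\eta > 0$ and a finite set $\Theta_\eta \subset \Theta$ such that each
$\theta \in \Theta$ has a neighbor $\theta' \in \Theta_\eta$ with
$\sup_s |r_s(\theta) - r_s(\theta')| \le \eta$. Let $H \ge \log|\Theta_\eta|$.
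Moving the mass of a prior to these neighbors increases its free energy by at
most $\eta$. The uniform measure $\mu_0$ on $\Theta_\eta$ satisfies
\begin{equation}\label{eq:init}
\Phi_\beta(s,\mu_0) \le \eta + H/\beta.
\end{equation}
The next lemma is where the convexity of the model is used. It says that a
decision $U$ about which one observation carries little information can be
replaced by a prior with small free energy.

\begin{lemma}\label{lem:key}
Let $(s,U,X)$ be a random element of $\Sc \times \Theta_\eta \times \X$ such that
$U$ and $X$ are independent given $s$. Let $P'_s$ be the law of $X$ given $s$,
and $\kappa = \E\,\K(P'_s,P_s)$. For any $\beta, n > 0$,
\[
\inf_{\mu \in \M(\Theta_\eta)} \E\,\Phi_\beta(s,\mu) \le c\,\E\,r_s(U)
+ \Delta_\gamma(n) + \eta + \frac{n I(U;X)}{\beta} + \frac{n\kappa}{\gamma}.
\]
\end{lemma}

\begin{proof}
Let $w$ be the law of $U$ and $Q$ the law of $X$. When $w(u) > 0$, let
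$s_u \in \Sc$ be the barycenter of the law of $s$ given $U = u$, and let $Q_u$ be
the law of $X$ given $U = u$. Then $P_{s_u} = \E(P_s \,|\, U = u)$ and
$Q_u = \E(P'_s \,|\, U = u)$, so that
\[
\sum_u w(u)\K(Q_u,Q) = I(U;X), \qquad \sum_u w(u)\K(Q_u,P_{s_u}) \le \kappa.
\]
By \eqref{eq:Delta}, for any $\zeta > 0$ there is $\mu \in \M(\Theta_\eta)$ such
that, for all $u$,
\[
\Phi_\beta(s_u,\mu) \le \Delta_\gamma(n) + \eta + \zeta
+ \frac{n\K(Q_u,Q)}{\beta} + \frac{n\K(Q_u,P_{s_u})}{\gamma}.
\]
Let $\rho \propto e^{-\beta r_{s_u}}\mu$. By \eqref{eq:free} and \eqref{eq:bary},
\[
\E\bigl[\Phi_\beta(s,\mu) \,|\, U = u\bigr]
\le \E\bigl[\rho(r_s) \,|\, U = u\bigr] + \frac{\K(\rho,\mu)}{\beta}
\le \Phi_\beta(s_u,\mu) + c\,\E\bigl[r_s(u) \,|\, U = u\bigr].
\]
It remains to average over $u$ and to let $\zeta$ tend to $0$.
\end{proof}

We deduce that one observation allows us to lower $\beta$ by a fixed fraction,
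at a small cost in free energy.

\begin{lemma}\label{lem:step}
Let $r$ be an excess risk. Let $n, \beta > 0$, $\alpha = 1/(n+1)$ and
$\beta' = (1-\alpha)\beta$. For any $\mu \in \M(\Theta_\eta)$,
\begin{equation}\label{eq:step}
\inf_{\nu : \X \to \M(\Theta_\eta)} \, \sup_{s \in \Sc} \,
\E_s^\gamma\Bigl[ \Phi_{\beta'}\bigl(s,\nu(X_1)\bigr) - \Phi_\beta(s,\mu) \Bigr]
\le \alpha\bigl[\Delta_\gamma(n) + \eta\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We check the assumption of Lemma \ref{lem:dual} with $N = 1$. Let $(s,X)$ have
any law $\mathbb{Q}$, and put $\kappa = \kappa(\mathbb{Q})$. Given $(s,X)$, draw
$U$ from $\rho_s \propto e^{-\beta r_s}\mu$. Put $I = I(U;s)$ and $i = I(U;X)$,
and let $w_X$ be the law of $U$ given $X$. Since $\E\,\K(\rho_s,\mu) \ge I$,
\begin{equation}\label{eq:a}
\E\,\Phi_\beta(s,\mu) \ge \E\,r_s(U) + I/\beta.
\end{equation}
Since $\E\,\K(\rho_s,w_X) = I(U;s \,|\, X) = I - i$, formula \eqref{eq:free} gives
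\begin{equation}\label{eq:b}
\E\,\Phi_{\beta'}(s,w_X) \le \E\,r_s(U) + (I - i)/\beta'.
\end{equation}
By Lemma \ref{lem:key} with $c = 1$, for any $\zeta > 0$ there is a prior $\mu_*$
such that
\begin{equation}\label{eq:c}
\E\,\Phi_{\beta'}(s,\mu_*) \le \E\,r_s(U) + \Delta_\gamma(n) + \eta + \zeta
+ n i/\beta' + n\kappa/\gamma.
\end{equation}
Take $\nu(X) = (1-\alpha) w_X + \alpha\mu_*$. Use the convexity of $\Phi_{\beta'}$,
and add \eqref{eq:b} and \eqref{eq:c} with weights $1-\alpha$ and $\alpha$. As
$\alpha n = 1 - \alpha$, the terms in $i$ cancel. As
$(1-\alpha)/\beta' = 1/\beta$, we get
\[
\E\,\Phi_{\beta'}\bigl(s,\nu(X)\bigr) \le \E\,r_s(U) + I/\beta
+ \alpha\bigl[\Delta_\gamma(n) + \eta + \zeta\bigr] + \kappa/\gamma.
\]
Subtract \eqref{eq:a} and let $\zeta$ tend to $0$.
\end{proof}

\subsection{The estimator}

Choose $\beta_0 > 0$ and put $\beta_t = (1-\alpha)^t\beta_0$. Start from the
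uniform prior $\mu_0$. At time $t$, solve approximately the convex problem
\eqref{eq:step} with $\mu = \mu_{t-1}$ and $\beta = \beta_{t-1}$, call $\nu_t$
the solution, and put $\mu_t = \nu_t(X_t)$. The estimator is $\wh\rho = \mu_N$.

\begin{prop}\label{prop:main}
Consider any excess risk in any convex model. Let $\gamma \ge 0$, $n > 0$,
$N \ge 1$ and $J = N/(n+1)$. Then
\[
\Rm_\gamma(N) \le J\Delta_\gamma(n) + (J+1)\eta + B\sqrt{H/2}\; e^{-J/2}.
\]
\end{prop}

\begin{proof}
Fix $\zeta > 0$. For each $\mu$ some kernel achieves \eqref{eq:step} up to
$\zeta$. Since $\Phi_\beta$ is uniformly continuous, the same kernel achieves it
up to $2\zeta$ in a neighborhood of $\mu$. By compactness, we can take $\nu_t$
constant on each cell of a finite Borel partition of the possible values of
$\mu_{t-1}$, so that $\mu_t$ is measurable.

Conditioning successively on $X_{1:N-1}, \dots, X_1$ and using \eqref{eq:init},
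we obtain
\[
\E_s^\gamma\bigl[\Phi_{\beta_N}(s,\mu_N)\bigr] \le \eta + H/\beta_0
+ J\bigl[\Delta_\gamma(n) + \eta\bigr] + 2N\zeta.
\]
By \eqref{eq:hoeff}, $\mu_N(r_s) \le \Phi_{\beta_N}(s,\mu_N) + \beta_0 e^{-J}B^2/8$.
Take the infimum over $\beta_0$ and $\zeta$.
\end{proof}

\begin{cor}\label{cor:main}
Take $\eta = B/N^2$, $H \ge \max\{1, \log|\Theta_\eta|\}$ and
$\ell = \log(eN^2H)$. For any excess risk in any convex model, any
$\gamma \ge 0$ and any $N \ge 4\ell$,
\[
\Delta_\gamma(N) \le \Rm_\gamma(N) \le
2\ell\,\Delta_\gamma\Bigl(\frac{N}{4\ell}\Bigr) + \frac{4\ell B}{N^2}.
\]
\end{cor}

\begin{proof}
Combine Propositions \ref{prop:lower} and \ref{prop:main}, with $J = 2\ell$ and
$n = N/(2\ell) - 1 \ge N/(4\ell)$.
\end{proof}

\begin{rmk}
The set $\Sc = \M(\X)$ is a convex model when $\X$ is compact. The corollary
therefore characterizes the distribution-free excess risk for any continuous
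loss and any compact parameter set, as in stochastic convex optimization,
principal component analysis or $k$-means clustering.
\end{rmk}

\begin{rmk}
The free energy depends on $s$ only through $r_s$. The upper bound thus remains
valid if the conditional law of $X_t$ given the past is $P_{s_t}$, where an
adversary picks $s_t$ adaptively among the states that share the same function
$r_s$. Up to logarithmic factors, such dependent samples are no harder than
independent ones.
\end{rmk}

\begin{rmk}
When $\gamma = 0$, the proofs use \eqref{eq:Delta} only for $Q$ in the model,
since $Q = P_{\bar s}$ in Lemma \ref{lem:key}. Consequently only pairwise
divergences matter. Let $(\wt P_s)_{s \in \Sc}$ be any other experiment, convex
or not, such that $\K(\wt P_s,\wt P_{s'}) \le C\,\K(P_s,P_{s'})$ for all $s, s'$.
By Proposition \ref{prop:lower} applied to $\wt P$, for integer $n$ we may
replace $\Delta_0(Cn)$ in Proposition \ref{prop:main} by the minimax risk of
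$\wt P$ with $n$ observations.
\end{rmk}

\section{Mean of a random vector or matrix}\label{sec:4}

Let $m$ be a continuous affine map from $\Sc$ to a Banach space $E$, let
$\Theta = m(\Sc)$, and let $b > 0$ be the diameter of $\Theta$. For instance,
$m_s$ may be the mean of a random vector, the mean of a random matrix or a Gram
matrix, the last two being measured in operator norm.

\subsection{The packing modulus}

For $n > 0$ and $L \ge 0$, let $\omega(n,L)$ be the supremum of
$\min_{i \ne j}\|m_{s_i} - m_{s_j}\|$ over all $M \ge 2$, all states
$s_1,\dots,s_M \in \Sc$ and all distributions $P'_1,\dots,P'_M,Q$ such that
\begin{equation}\label{eq:pack}
n\K(P'_i,Q) \le \log M, \qquad n\K(P'_i,P_{s_i}) \le L, \qquad 1 \le i \le M.
\end{equation}
When $L = 0$ we have $P'_i = P_{s_i}$, and $\omega(n,0)$ is the modulus
$\omega(n)$ of the introduction.

\begin{lemma}\label{lem:scale}
For any $a \ge 1$, $\omega(n,aL) \le \omega(n/a,L) \le a\,\omega(n,L)$. Moreover
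$\omega(n,L) \ge b/n$ for $n \ge 1$.
\end{lemma}

\begin{proof}
The first inequality is clear from \eqref{eq:pack}. For the second, fix a state
$s_*$ and mix each $s_i$ with $s_*$, and each $P'_i$ and $Q$ with $P_{s_*}$,
giving weight $1/a$ to the original elements. Distances are divided by $a$, and
divergences by at least $a$. Finally $\omega(1,0) = b$, since two distributions
are within divergence $\log 2$ of their average.
\end{proof}

Let $\varrho(N,\delta)$ be the infimum of the radii $\varrho$ for which some
estimator $\wh m$ satisfies $\|\wh m - m_s\| \le \varrho$ with probability at
least $1 - \delta$ under every state $s$.

\begin{prop}\label{prop:mean}
Let $N \ge 1$ and $H \ge 1$. Assume that $\Theta$ is covered by at most $e^H$
balls of radius $b/(2N^2)$ centered in $\Theta$, and put $\ell = \log(eN^2H)$.
In any convex model, for any norm,
\begin{equation}\label{eq:exp}
\frac{\omega(N,0)}{72} \le \inf_{\wh m}\,\sup_{s}\,\E_s\|\wh m - m_s\|
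\le 800\,e^{2\sqrt{\ell}}\,\omega(N,0).
\end{equation}
For any $\delta \le 10^{-3}$, with $L = \log(\delta^{-1})$,
\begin{equation}\label{eq:conf}
\frac{\omega(N,L)}{16} \le \varrho(N,\delta) \le 800\,e^{2\sqrt{\ell}}\,\omega(N,L).
\end{equation}
If $E$ is a Hilbert space, then moreover
\begin{equation}\label{eq:hilb}
\inf_{\wh m}\,\sup_s\,\bigl(\E_s\|\wh m - m_s\|^2\bigr)^{1/2}
\le 140\,\ell^{3/2}\,\omega(N,0).
\end{equation}
\end{prop}

\begin{rmk}
If $E$ has dimension $d$, a volume comparison allows us to take
$H = d\log(1 + 4N^2)$. The factor $e^{2\sqrt{\ell}}$ then grows more slowly than
any power of $Nd$.
\end{rmk}

\begin{proof}[Proof of the lower bounds]
Take a family satisfying \eqref{eq:pack} with $n = 8N$, whose means are
$\epsilon > 0$ apart. For any estimator, the events
$\{\|\wh m - m_{s_i}\| < \epsilon/2\}$ are disjoint. Call $A_i$ their
complements. If $M \ge 4$, Fano's inequality shows that for some $i$
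\[
P_i'^{\,\otimes N}(A_i) \ge 1 - \frac{\log 2 + \log(M)/8}{\log M} \ge \frac{3}{8}.
\]
If $M \le 3$, then $Q^{\otimes N}(A_i) \ge 1/2$ for some $i$, and Pinsker's
inequality gives
$P_i'^{\,\otimes N}(A_i) \ge 1/2 - \sqrt{\log(3)/16} \ge 0.238$.

When $L = 0$, the risk is therefore at least $\epsilon/9$. When
$L = \log(\delta^{-1})$, put $p = P_{s_i}^{\otimes N}(A_i)$. Data processing
gives $0.238\log(1/p) - \log 2 \le L/8$. Hence $p > \delta$, because
$L \ge 6.9$, and so $\varrho(N,\delta) \ge \epsilon/2$. We conclude using
$\omega(8N,L) \ge \omega(N,L)/8$.
\end{proof}

\subsection{From packings to priors}

\begin{lemma}\label{lem:prior}
Let $\epsilon > \omega(n,L)$. For the loss $\|m_s - \theta\|$, we have
$\Delta_{L/\epsilon}(6n) \le 6\epsilon$. If $L = 0$, then for the loss
$\|m_s - \theta\|^2$ we have $\Delta_0(11n) \le 5\epsilon^2$.
\end{lemma}

\begin{proof}
Rescale the norm so that $\epsilon = 1$, and fix $\beta$ and $Q$. To each pair
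$(s,P')$ attach
\[
k = n\K(P',Q), \qquad t = \max\bigl\{1, \, n\K(P',P_s)/L\bigr\}.
\]
Only the pairs for which $k$ and $t$ are finite matter, and we may assume that
there is at least one.

For integers $j, \tau \ge 1$, consider the means $m_s$ of the pairs with
$k \le j$ and $t \le \tau$. By Lemma \ref{lem:scale},
$\omega(n,\tau L) < \tau$, so fewer than $e^j$ of these means can be at mutual
distances at least $\tau$. They are thus all within distance $\tau$ of a
nonempty set $C_{j,\tau} \subset \Theta$ with at most $e^j$ points. Let
$\lambda_{j,\tau}$ be the uniform measure on $C_{j,\tau}$.

If two pairs both satisfy $\max\{k/\log 2, \, t\} \le a$, their means are within
distance $\omega(n/a,L) < a$. Choose a pair that minimizes
$\max\{k/\log 2, \, t\}$ up to a factor $1.3$, and call $m_0$ its mean. Then
every pair satisfies
\begin{equation}\label{eq:center}
\|m_s - m_0\| \le 2\max\{k,t\}.
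\end{equation}

Consider the first loss. If $\beta < 1$, take $\mu = \delta_{m_0}$, so that
$\Phi_\beta(s,\mu) \le 2t + 2k/\beta$. If $\beta \ge 1$, take
$\mu = \sum_{j,\tau} 2^{-j-\tau}\lambda_{j,\tau}$. With
$j = \lfloor k \rfloor + 1$ and $\tau = \lceil t \rceil \le 2t$, some point
within distance $\tau$ of $m_s$ has mass at least $e^{-2j-\tau}$. Hence
\[
\Phi_\beta(s,\mu) \le \tau + (2j + \tau)/\beta \le 6t + 2k/\beta.
\]
Since $t \le 1 + n\K(P',P_s)/L$, this proves $\Delta_L(6n) \le 6$.

Consider the second loss, with $L = 0$ and so $t = 1$. Put
$\xi = \min\{\beta,1\}/2$ and $z = 2 + \log(1/\xi)$, and take
$\mu = (1-\xi)\delta_{m_0} + \xi\sum_j 2^{-j}\lambda_{j,1}$. The first component,
with \eqref{eq:center} and $-\log(1-\xi) \le \beta$, and the second component
give respectively
\[
\Phi_\beta(s,\mu) \le 5 + 4k^2, \qquad \Phi_\beta(s,\mu) \le 1 + (2k + z)/\beta.
\]
If $\beta \ge 1$ or $k \ge z$, the second bound is at most $4 + 3k/\beta$.
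Otherwise $\beta z \le 2 + \log 2$, and the first bound is at most
$5 + 4kz \le 5 + 11k/\beta$. This proves $\Delta_0(11n) \le 5$.
\end{proof}

\subsection{Hilbert norms}

\begin{proof}[Proof of \eqref{eq:hilb}]
Write $\omega = \omega(N,0)$, so that $b \le N\omega$. If $N < 4\ell$, a constant
estimator suffices. Otherwise, observe that $\|m_s - \theta\|^2$ is the excess
risk of $R_s(\theta) = \|\theta\|^2 - 2\langle\theta,m_s\rangle$. It is bounded
by $B = b^2$ and is $2b$-Lipschitz in $\theta$, so the centers of the covering
form a set $\Theta_\eta$ with $\eta = B/N^2$. Corollary \ref{cor:main} and Lemmas
\ref{lem:prior} and \ref{lem:scale} give
\[
\Rm_0(N) \le 10\,\ell\,\omega\Bigl(\frac{N}{44\ell},0\Bigr)^2 + \frac{4\ell b^2}{N^2}
\le \bigl(10 \cdot 44^2\ell^3 + 4\ell\bigr)\omega^2 \le 140^2\ell^3\omega^2.
\]
Take for $\wh m$ the mean of $\wh\rho$.
\end{proof}

\subsection{Arbitrary norms}

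For a distance we have $c = 2$, so that each use of Lemma \ref{lem:key} may double
the loss. We therefore use it only a few times, and lower $\beta$ by a large
factor each time.

\begin{lemma}\label{lem:block}
Let $r$ be a distance, and let $\Theta_\eta$ and $H$ be as in Section
\ref{sec:3}. Let $J, q \ge 1$ be integers with $Jq \le N$, and let
$0 < n \le 2^{-J}q$. For any $\gamma \ge 0$,
\[
\Rm_\gamma(N) \le 2^J\bigl[\Delta_\gamma(n) + 2\eta\bigr] + b\sqrt{H/2}\;(n/q)^{J/2}.
\]
\end{lemma}

\begin{proof}
We check the assumption of Lemma \ref{lem:dual} for $g(s,\mu) = \mu(r_s)$. Let
$(s,X_{1:N})$ have any law $\mathbb{Q}$. Let $\kappa_j$ be the expected
divergence, with respect to $P_s$, of the law of $X_{j+1}$ given $(s,X_{1:j})$.
By the chain rule, $\sum_{j=0}^{N-1}\kappa_j = \kappa(\mathbb{Q})$. Put
\[
V(t,\beta) = \inf_\nu \E\,\Phi_\beta\bigl(s,\nu(X_{1:t})\bigr)
= \E \min_{\mu \in \M(\Theta_\eta)} \E\bigl[\Phi_\beta(s,\mu) \,|\, X_{1:t}\bigr].
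\]
The two expressions agree because, by uniform continuity, the minimum can be
approximated over a fixed finite set of priors. The function $V$ is
nonincreasing in $t$.

Fix $t \le N - q$, $\beta > 0$ and a kernel $\nu$. Given $(s,X_{1:N})$, draw $U$
from the Gibbs measure proportional to $e^{-\beta r_s}\nu(X_{1:t})$. Put
$I = I(U;s \,|\, X_{1:t})$. As in \eqref{eq:a},
\[
\E\,\Phi_\beta\bigl(s,\nu(X_{1:t})\bigr) \ge \E\,r_s(U) + I/\beta.
\]
Given $(s,X_{1:t})$, the variable $U$ is independent of the later observations.
Hence
\[
\sum_{j=t}^{t+q-1} I(U;X_{j+1} \,|\, X_{1:j}) = I(U;X_{t+1:t+q} \,|\, X_{1:t}) \le I.
\]
For the same reason, for $t \le j < t+q$ we may apply Lemma \ref{lem:key} to
$(s,U,X_{j+1})$ conditionally on $X_{1:j}$. With $\beta' = n\beta/(2q)$, this
gives
\[
V(t+q,\beta') \le V(j,\beta') \le 2\,\E\,r_s(U) + \Delta_\gamma(n) + \eta
+ \frac{n I(U;X_{j+1} \,|\, X_{1:j})}{\beta'} + \frac{n\kappa_j}{\gamma}.
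\]
Averaging over $j$ and taking the infimum over $\nu$, we find
\[
V(t+q,\beta') \le 2V(t,\beta) + \Delta_\gamma(n) + \eta
+ \frac{n}{q}\sum_{j=t}^{t+q-1}\frac{\kappa_j}{\gamma}.
\]
Iterate $J$ times, starting from $V(0,\beta_0) \le \eta + H/\beta_0$. With
$\beta_J = \beta_0\,[n/(2q)]^J$, and since $2^Jn/q \le 1$,
\[
V(Jq,\beta_J) \le 2^J\bigl[\Delta_\gamma(n) + 2\eta + H/\beta_0\bigr]
+ \kappa(\mathbb{Q})/\gamma.
\]
By \eqref{eq:hoeff}, $\inf_\nu \mathbb{Q}[\nu(r_s)] \le V(Jq,\beta_J) + \beta_J b^2/8$.
Apply Lemma \ref{lem:dual} and take the infimum over $\beta_0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in \eqref{eq:exp} and \eqref{eq:conf}]
Take $L = 0$ for \eqref{eq:exp} and $L = \log(\delta^{-1})$ for \eqref{eq:conf}.
Write $\omega = \omega(N,L) \ge b/N$ and $J = \lceil\sqrt{\ell}\,\rceil$. If
$N < J$, a constant estimator has error at most $b \le J\omega$. Otherwise put
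\[
q = \lfloor N/J \rfloor \ge N/(2J), \qquad n = qe^{-J}, \qquad \eta = b/(2N^2).
\]
By Lemma \ref{lem:scale}, $\omega(n/6,L) \le 12Je^J\omega$. Take
$\epsilon > 12Je^J\omega$ and $\gamma = L/\epsilon$. Lemma \ref{lem:prior} gives
$\Delta_\gamma(n) \le 6\epsilon$. Since $2\eta \le \omega$ and
$b\sqrt{H}e^{-J^2/2} \le b/N \le \omega$, Lemma \ref{lem:block} gives
\[
\Rm_\gamma(N) \le 2^J(6\epsilon + \omega) + \omega.
\]
Take for $\wh m$ the mean of $\wh\rho$. Passing to a bound with probability
$1 - \delta$ adds $L/\gamma = \epsilon$. As $\epsilon$ decreases to
$12Je^J\omega$, the total tends to a limit not greater than
\[
79\,J(2e)^J\omega \le 95\,e^{2J}\omega < 800\,e^{2\sqrt{\ell}}\omega. \qedhere
\]
\end{proof}

\section{An example with second moment bounds}\label{sec:5}

Let $\Sigma$ be a $d \times d$ diagonal matrix with entries
$\sigma_1 \ge \dots \ge \sigma_d > 0$. Let $\Sc$ be the set of distributions $P$
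on $\R^d$ such that $\int xx^\top \ud P(x) \preceq \Sigma$. It is compact and
convex, and the mean $m_P$ is continuous on it by uniform integrability. We use
the loss $\|m_P - \theta\|^2$.

\begin{prop}\label{prop:second}
Let $A = \max_j j\sigma_j \le \mathrm{Tr}\,\Sigma$. For any $n > 0$ and any
$\gamma \le n/(32\sigma_1)$,
\[
\Delta_\gamma(n) \le 16A/n.
\]
If $d = N$ and $\sigma_j = 1/j$, then $\Delta_0(n) \le 16/n$ for every $n$,
whereas $\Rm_0(N) \ge \log(N)/(13N)$.
\end{prop}

\begin{rmk}
Together with Corollary \ref{cor:main}, the first statement gives a squared error
of order $[\mathrm{Tr}\,\Sigma + \sigma_1\log(\delta^{-1})]/N$ up to logarithmic
factors. This is the form of the bound of \cite{CG}, obtained here without
choosing an influence function. By the second statement, an inequality
$\Rm_0(N) \le C'\Delta_0(N/C)$ valid in all convex models requires
$CC' \ge \log(N)/208$. So the factors in Corollary \ref{cor:main} cannot both be
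constants. That entropy lower bounds can miss the trace was pointed out in
\cite{DL}.
\end{rmk}

\begin{proof}
We may assume that $\gamma = n/(32\sigma_1)$. Let
$h^2(P,Q) = \int(\sqrt{\ud P} - \sqrt{\ud Q})^2 \le \K(P,Q)$. Fix $\beta$ and
$Q$. Since $h$ is lower semicontinuous, some $P_0 \in \Sc$ minimizes
$h(\cdot,Q)$. Then $h(P,P_0) \le 2h(P,Q)$ for every $P \in \Sc$. Put
$y = m_P - m_{P_0}$. By the Cauchy-Schwarz inequality,
\[
\langle u,y\rangle^2 \le 2h^2(P,P_0)\int\langle u,x\rangle^2 \, \ud(P + P_0)(x)
\le 16\,h^2(P,Q)\,\langle u,\Sigma u\rangle, \qquad u \in \R^d,
\]
so that $\sum_j y_j^2/\sigma_j \le 16h^2(P,Q)$. With
$\lambda = 32\max\{\beta,\gamma\}/n$, we deduce for any $P'$ that
\[
\frac{n\K(P',Q)}{\beta} + \frac{n\K(P',P)}{\gamma}
\ge \frac{n\,h^2(P,Q)}{2\max\{\beta,\gamma\}} \ge \sum_j\frac{y_j^2}{\lambda\sigma_j}.
\]
Define $\tau_j \ge 0$ by $1 + 2\beta\tau_j = \max\{1,\lambda\sigma_j\}$. Let
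$\mu$ be the image of the Gaussian measure
$\mathcal{N}(m_{P_0},\mathrm{diag}(\tau_j))$ under the projection on the convex
set $\Theta$. Projecting decreases the distance to $m_P$, so a Gaussian integral
gives
\[
\Phi_\beta(P,\mu) \le \sum_j\frac{y_j^2}{\lambda\sigma_j}
+ \frac{1}{2\beta}\sum_j\log_+(\lambda\sigma_j).
\]
If $\beta \le \gamma$, the last sum vanishes. Otherwise it is at most
$\sum_j\log_+(\lambda A/j) \le \lambda A = 32\beta A/n$. This proves the first
statement.

For the second, the distributions $\mathcal{N}(m,\Sigma/2)$ with
$m_j = \pm(2Nj)^{-1/2}$ belong to $\Sc$, because
$\langle m,\Sigma^{-1}m\rangle = 1/2$. Draw the signs independently and
uniformly. The $j$th coordinate of the empirical mean, which is sufficient, has
standard deviation $|m_j|$. Any estimator thus misses the sign of $m_j$ with
probability at least $0.158$, and then incurs a squared error of at least
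$m_j^2$. Summing over $j$ gives $\Rm_0(N) \ge 0.079\log(N)/N$.
\end{proof}

\section{Least squares regression}\label{sec:6}

For a pair $(X,Y) \in \R^d \times \R$, put $W = YX$. Up to an additive constant,
the quadratic risk is
$R(\theta) = \E[\langle\theta,X\rangle^2 - 2\langle\theta,W\rangle]$. The
regression bound of \cite[Section 7]{CG} assumes that, for all unit vectors $u$,
\[
\E\langle u,X\rangle^4 \le v, \quad \E\|X\|^4 \le T, \quad
\E\langle u,W\rangle^2 \le v', \quad \E\|W\|^2 \le T',
\]
where we may suppose that $v' \le T'$. Let $\Sc$ be the set of the laws of
$(X,W)$ that are carried by the closed set of collinear pairs and satisfy these
bounds.

\begin{prop}
Let $\Theta$ be any compact subset of the centered Euclidean ball of radius $b$.
Corollary \ref{cor:main} holds with $B = 4b(b\sqrt{v} + \sqrt{v'})$ and
$H = d\log(1 + N^2)$. If $\Theta$ is the whole ball, then
$\Rm_0(N) \ge b\sqrt{v'/N}\,/6$.
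\end{prop}

\begin{rmk}
The first statement allows sparse and other nonconvex parameter sets. The second
is an elementary two-point bound. It confirms that the speed $N^{-1/2}$ is
unavoidable under these assumptions, as suspected in \cite{CG}, even when
$d = 1$.
\end{rmk}

\begin{proof}
The set $\Sc$ is convex and compact, and $R$ is continuous by uniform
integrability. The risk is $B/(2b)$-Lipschitz in $\theta$, and $\Theta$ has a net
of radius $2b/N^2$ with at most $(1 + N^2)^d$ points. This proves the first
statement.

For the second, let $a = 1/(3\sqrt{N})$. Under $P_\pm$, let $X = 0$ and
$W = \sqrt{v'}\,\xi e_1$, where $\xi$ is a random sign with mean $\pm a$. These
laws are the limits of the regression problems $X = \epsilon e_1$,
$Y = \sqrt{v'}\,\xi/\epsilon$ as $\epsilon$ tends to $0$. Let $Q$ correspond to a
centered sign, so that $\K(P_\pm,Q) \le a^2$. The excess risks are
$r_\pm(\theta) = 2a\sqrt{v'}\,(b \mp \theta_1)$. With $z = 2ab\sqrt{v'}$, any prior
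gives mass at least $1/2$ to one of the two sets $\{r_\pm \ge z\}$. Taking
$\beta = 1/z$ in \eqref{eq:Delta}, we get
\[
\Delta_0(N) \ge z\Bigl[\log\frac{2}{1 + e^{-1}} - \frac{1}{9}\Bigr]
\ge \frac{b}{6}\sqrt{\frac{v'}{N}},
\]
and Proposition \ref{prop:lower} concludes the proof.
\end{proof}

\end{document}
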